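# Semi-Cohen algebras and the Freese–Nation property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct, in ZFC, semi-Cohen Boolean algebras that cannot be regularly embedded into the completion of any algebra with the Freese–Nation property. We also construct complete subalgebras of Cohen algebras that have no dense subalgebra with this property. For every $n\ge 1$, both kinds of examples exist in every density $\kappa\ge\aleph_{n+1}$, with a closed unbounded set of countable subalgebras any $n$ of which generate a regular subalgebra. The bound $\aleph_{n+1}$ is optimal. This answers questions of Heindorf and Shapiro, of Valov, and of Bąk and Kucharski.

## 1. Introduction

We write $\mathbf C_\kappa$ for the completion of the free Boolean algebra with $\kappa$ generators. A *Cohen algebra* is an algebra whose completion is some $\mathbf C_\kappa$. An algebra of uniform density is *semi-Cohen* when the family of its countable regular subalgebras includes a closed unbounded set.

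Refining results of Koppelberg and Bandlow, Balcar, Jech and Zapletal proved that such an algebra is Cohen exactly when this closed unbounded set can be taken closed under the operation $\langle A_1\cup A_2\rangle$ ([B-J-Z], Theorem 3.2). They also found a semi-Cohen algebra of density $\aleph_2$ that is not a regular subalgebra of any Cohen algebra ([B-J-Z], Theorem 5.5; see also [Z]). Koppelberg and Shelah [Ko-Sh] showed that a complete subalgebra of $\mathbf C_{\omega_2}$ of uniform density need not be Cohen.

These results leave open whether semi-Cohen algebras can be described by a class wider than the free algebras. An algebra $A$ has the *Freese–Nation property* if there is a function $f:A\to[A]^{<\omega}$ such that whenever $a\le b$, some $c\in f(a)\cap f(b)$ satisfies $a\le c\le b$. By [H-S], these are the rc-filtered algebras, that is, the algebras whose Stone spaces are openly generated. They form a proper extension of the class of projective algebras. Heindorf and Shapiro, who call semi-Cohen algebras regularly filtered, asked ([H-S], p. 140):

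*Does every regularly filtered algebra have the same completion as some rc-filtered algebra?*

Valov asked whether every skeletally generated compactum is co-absolute with an openly generated one ([V], Question 1.1). Bąk and Kucharski asked whether skeletally generated spaces at least have the $\pi$-FNS property ([B-K], Question 2). The topological terms are explained in Section 2.

We answer all three questions in the negative. The answer remains negative under every finite approximation to the criterion for Cohen algebras.

**Definition 1.1.** Let $n\ge1$. An algebra $B$ of uniform density is *$n$-semi-Cohen* if there is a closed unbounded set $C\subseteq[B]^\omega$ of subalgebras such that $\langle A_1\cup\dots\cup A_n\rangle\le_{\rm reg}B$ for all $A_1,\dots,A_n\in C$.

This condition comes from Milovich [M]. He proved that an algebra of uncountable uniform density $\kappa$ is Cohen if and only if it is $n$-semi-Cohen for every $n\ge1$ with $\aleph_n\le\kappa$; see [G] for this formulation and an application to Fraïssé classes. The hypergraph algebras of [M] show that the corresponding criterion for projectivity is sharp, but they have the Freese–Nation property. Another characterization of Cohen algebras, by coherent Freese–Nation separations, is given in [K-K-T].

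In Section 3 we isolate an interpolation property of regular open algebras. In Section 4 we use it to strengthen the non-embedding theorem of [B-J-Z]:

**Theorem 4.1.** *Let $n\ge1$ and $\kappa\ge\aleph_{n+1}$. There is a family of $2^\kappa$ $n$-semi-Cohen algebras, each of size and uniform density $\kappa$, no member of which can be embedded as a regular subalgebra*

(a) *into $RO(X)$, where $X$ is an openly generated compactum or a space with the $\pi$-FNS property, or*

(b) *into the completion of another member.*

In particular, these algebras do not embed regularly into the completion of any algebra with the Freese–Nation property. The Stone space of a semi-Cohen algebra is I-favorable [D-K-Z], hence skeletally generated [K-P]. So the case $n=1$, $\kappa=\aleph_2$ answers the three questions, with a zero-dimensional compactum of weight $\aleph_2$.

One might still expect a positive answer for subalgebras of Cohen algebras. In Section 5 we rule this out, strengthening the theorem of Koppelberg and Shelah:

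**Theorem 5.1.** *Let $n\ge1$ and $\kappa\ge\aleph_{n+1}$. Then $\mathbf C_\kappa$ has an $n$-semi-Cohen complete subalgebra of uniform density $\kappa$ that is not isomorphic to $RO(X)$ for any openly generated compactum $X$. In particular, no dense subalgebra of it has the Freese–Nation property.*

By Milovich's theorem, an $n$-semi-Cohen algebra of density at most $\aleph_n$ is Cohen. Hence the range of $\kappa$ in both theorems is best possible, and no single example works for all $n$. The number $2^\kappa$ is also the largest possible. We do not obtain an internal characterization of the regular subalgebras of Cohen algebras.

Three ideas in the proofs are borrowed. The use of $n+1$ elementary submodels in general position follows [M]. Ladders in a product of cardinals are familiar from constructions of almost free groups [E-M]. The embedding in Section 5 adapts the method of [Ko-Sh], in the form given in [B-J-Z].

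## 2. Preliminaries

Throughout, $n\ge1$ is fixed, $d=n+1$, and $\kappa\ge\aleph_d$.

Our notation for Boolean algebras is that of [B-J-Z]. In particular $B^+=B-\{0\}$, $\overline B$ is the completion of $B$, and $\langle X\rangle$ is the subalgebra generated by $X$. Let $A$ be a subalgebra of $B$ and let $b\in B^+$. An element $a\in A^+$ is a *reduction of $b$ to $A$* if $x\cdot b\ne0$ for all $x\in A^+$ with $x\le a$. The subalgebra $A$ is regular, $A\le_{\rm reg}B$, if and only if densely many $b$ have a reduction to $A$. Semi-Cohen algebras satisfy the countable chain condition ([B-J-Z], Lemma 3.4).

A *model* is an elementary submodel of $H_\theta$ of size less than $\theta$, where $\theta$ is a large regular cardinal. Models are always assumed to contain the fixed objects under discussion: algebras, embeddings, cardinals, and witnesses to the properties we assume. The algebras $B\cap M$, for countable models $M$, include a closed unbounded subset of $[B]^\omega$.

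**Lemma 2.1.** *Let $E$ be a complete algebra with the countable chain condition. For $l=1,\dots,k$ let $M_l$ be a model and let $D_l\in M_l$ be a subset of $E$. If $\prod_l\sum D_l\neq0$, then there are $a_l\in D_l\cap M_l$ with $\prod_l a_l\ne0$.*

*Proof.* Some countable subset of $D_l$ has the same sum as $D_l$. It can be chosen in $M_l$, and it is then a subset of $M_l$. Now use distributivity. $\square$

**Definition 2.2.** Let $\lambda_1<\dots<\lambda_d$ be uncountable regular cardinals, and let $\sigma=(\sigma_1,\dots,\sigma_d)$ with $\sigma_i<\lambda_i$. Models $M_1,\dots,M_d$ *surround* $\sigma$ if
$$M_i\cap\lambda_i=\sigma_i\quad\text{and}\quad \sigma_j\in M_i\ \text{ for all } j\ne i .$$

Note that then $\sigma_i\notin M_i$. For $j<i$ we have $\lambda_j\in M_i\cap\lambda_i$, and so $\lambda_j\subseteq M_i$.

**Lemma 2.3.** *If $S_i\subseteq\lambda_i$ is stationary for each $i$, then some $\sigma\in\prod_i S_i$ is surrounded by models.*

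*Proof.* Choose $M_d,M_{d-1},\dots,M_1$ in this order. The ordinals of the form $M\cap\lambda_i$, where $M$ is a model containing $\sigma_{i+1},\dots,\sigma_d$, include a closed unbounded subset of $\lambda_i$. Pick $M_i$ among these models with $\sigma_i=M_i\cap\lambda_i\in S_i$. For $j<i$ we have $\sigma_j\in\lambda_j\subseteq M_i$. $\square$

For a space $X$, $RO(X)$ is the algebra of regular open sets. Two compacta are *co-absolute* if their regular open algebras are isomorphic.

A compactum $X$ is *openly generated* (or $\varkappa$-metrizable) if it is the limit of an inverse system $\langle X_\alpha:\alpha\in\Sigma\rangle$ of metrizable compacta with open surjective bonding maps, subject to the following conditions. The set $\Sigma$ is directed, every increasing sequence $\langle\alpha_k:k<\omega\rangle$ in $\Sigma$ has a supremum $\alpha$, and $X_\alpha$ is the limit of the $X_{\alpha_k}$. The limit projections $p_\alpha:X\to X_\alpha$ are then open and onto. Replacing open bonding maps by skeletal ones defines *skeletally generated* compacta.

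A space has the *$\pi$-FNS property* [B-K] if it has a $\pi$-base $\mathcal P$ of nonempty open sets and a function $s:\mathcal P\to[\mathcal P]^{<\omega}$ with the following property. For disjoint $U,V\in\mathcal P$ there are disjoint $U',V'\in s(U)\cap s(V)$ with $U\subseteq U'$ and $V\subseteq V'$.

For a forcing $P$, $B(P)$ is the associated complete algebra and $[p]$ is the element given by $p\in P$. We use the standard fact about projections:

**Lemma 2.4.** *Let $\pi:D\to P$ be order preserving and onto. Suppose that whenever $q\le\pi(r)$, there is $r'\le r$ with $\pi(r')=q$. Then $B(P)$ is isomorphic to a complete subalgebra of $B(D)$.*

## 3. Interpolation

In a semi-Cohen algebra, every nonzero element has a reduction to every model. We consider reductions that also lie above a prescribed element.

**Definition 3.1.** Let $E$ be a complete algebra, $M$ a model and $u,u'\in E^+$. We write $u\lhd_M u'$ if $u'$ has a reduction $v$ to $E\cap M$ such that $u\le v$.

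Given models $M_1,\dots,M_d$, an *interpolating sequence below* $b\in E^+$ is a sequence $\langle u_k:k<\omega\rangle$ of nonzero elements $u_k\le b$ such that $u_k\lhd_{M_i}u_{k+1}$ for all $k$ and $i$.

**Theorem 3.2.** *Let $E=RO(X)$, where $X$ is an openly generated compactum or has the $\pi$-FNS property. For any models $M_1,\dots,M_d$ there is an interpolating sequence below every $b\in E^+$.*

We treat the two cases in separate lemmas.

**Lemma 3.3.** *Let $X$ be an openly generated compactum and let $u,u'\in RO(X)^+$ satisfy $\operatorname{cl}u\subseteq u'$. Then $u\lhd_M u'$ for every model $M$.*

*Proof.* Suppose first that $M$ is countable. Let $\alpha$ be the supremum of a cofinal increasing sequence in $\Sigma\cap M$. Call a set *basic* if it has the form $p_\beta^{-1}(W)$, where $\beta\in\Sigma\cap M$ and $W\in M$ is open in $X_\beta$. Basic sets belong to $M$ and are preimages under $p_\alpha$. Their images form a base of $X_\alpha$.

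The compact set $p_\alpha(\operatorname{cl}u)$ lies in the open set $p_\alpha(u')$. Hence there is a finite union $O$ of basic sets with $u\subseteq O$ and $p_\alpha(O)\subseteq p_\alpha(u')$. Put $v=\operatorname{int}\operatorname{cl}O$. Then $v\in M$ and $u\le v$.

Let $w\in M$ be a nonzero regular open subset of $v$. By elementarity, the nonempty open set $w\cap O$ includes a nonempty basic set $O_1$. Since $O_1=p_\alpha^{-1}(p_\alpha(O_1))$ and $p_\alpha(O_1)\subseteq p_\alpha(u')$, the set $O_1$ meets $u'$. Thus $w\cdot u'\neq0$, and $v$ is a reduction of $u'$.

For arbitrary $M$, take a countable model $N$ containing $M$ and $u'$. Apply the first part to the countable model $M\cap N$ to obtain $v$. If some nonzero $w\in RO(X)\cap M$ below $v$ were disjoint from $u'$, there would be one in $N$. This is impossible. $\square$

The next argument is the usual way of obtaining projections from a finite separation map; cf. [H-S] and [K-K-T].

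**Lemma 3.4.** *Let $\mathcal P$ and $s$ witness the $\pi$-FNS property of $X$. If $U\in\mathcal P$ and $u=\operatorname{int}\operatorname{cl}U$, then $u\lhd_M u$ for every model $M$.*

*Proof.* Let
$$v=\prod\{\operatorname{int}\operatorname{cl}W: W\in s(U)\cap M,\ U\subseteq W\}.$$
This is a finite product, so $v\in M$, and $u\le v$.

Suppose that a nonzero $w\in RO(X)\cap M$ below $v$ is disjoint from $u$. Choose $V\in\mathcal P\cap M$ with $V\subseteq w$, and let $U',V'\in s(U)\cap s(V)$ separate $U$ from $V$. Since $s(V)\subseteq M$, we have $U'\in M$. Therefore $V\subseteq v\subseteq\operatorname{cl}U'$. This is absurd, as $V$ is nonempty, open and disjoint from $U'$. $\square$

*Proof of Theorem 3.2.* In the first case, use normality to choose nonempty regular open sets $u_k\subseteq b$ with $\operatorname{cl}u_k\subseteq u_{k+1}$, and apply Lemma 3.3. In the second case, Lemma 3.4 gives a constant interpolating sequence. $\square$

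## 4. Algebras that cannot be embedded

**Theorem 4.1.** *Let $n\ge1$ and $\kappa\ge\aleph_{n+1}$. There is a family of $2^\kappa$ $n$-semi-Cohen algebras, each of size and uniform density $\kappa$, no member of which can be embedded as a regular subalgebra*

(a) *into $RO(X)$, where $X$ is an openly generated compactum or a space with the $\pi$-FNS property, or*

(b) *into the completion of another member.*

We describe the algebras first, and then prove the theorem through five lemmas.

For each $\delta<\kappa$ of cofinality $\omega$, fix an increasing cofinal sequence $\eta_\delta:\omega\to\delta$ such that $\eta_\delta(t)$ has the form $\gamma+t+1$, with $\gamma$ zero or a limit ordinal.

A *point* is a tuple in $\kappa^d$ in which one coordinate is a successor and all the others have cofinality $\omega$. If the successor coordinate is $\gamma+t+1$ with $\gamma$ zero or a limit, then $t$ is the *time* of the point.

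Let $\Delta\subseteq\kappa^d$ be a set of tuples all of whose coordinates have cofinality $\omega$. We call its members *corners*. For a corner $\sigma$, let $\sigma[i,t]$ be the point obtained by replacing $\sigma_i$ with $\eta_{\sigma_i}(t)$. This point has time $t$. The *$i$-th ray* of $\sigma$ is $\{\sigma[i,t]:t<\omega\}$. Rays belonging to different pairs $(\sigma,i)$ have finite intersection.

Let $I$ be the set of all points and corners. For $z\in2^I$ put
$$\ell_{\sigma,i}(t)=|\{t'<t: z(\sigma[i,t'])=1\}| .$$
Let $K$ be the set of all $z\in 2^I$ such that every corner $\sigma$ with $z(\sigma)=1$ obeys the rule
$$\text{if } t \text{ is odd and } z(\sigma[i,t])=1,\text{ then } \ell_{\sigma,j}(t)<\ell_{\sigma,i}(t)\text{ for some } j. \tag{$*$}$$
One may think of a race with $d$ runners, where runner $i$ takes a step at time $t$ if $z(\sigma[i,t])=1$. The rule says that a runner in last place, even if tied, may step only at even times.

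The set $K$ is closed in $2^I$. Let $B=B_\Delta$ be its algebra of clopen sets. It is generated by the nonzero elements $x_e=\{z\in K:z(e)=1\}$, $e\in I$. For a finite partial function $p$ from $I$ to $2$, let $[p]=\{z\in K:p\subseteq z\}$.

For $Y\subseteq I$ let $B(Y)=\langle\{x_e:e\in Y\}\rangle$. Call $Y$ *full* if it includes all rays of each corner in $Y$. For a model $M$, the set $I\cap M$ is full and $B\cap M=B(I\cap M)$.

**Lemma 4.2.** *If $Y$ is full, $c\in B(Y)^+$, and $e$ is a point outside $Y$, then $c\cdot x_e\neq0\neq c-x_e$.*

*Proof.* Take $z\in c$ and change its value to $0$ at all corners outside $Y$. The result is still in $c$. Now $e$ lies on no ray of a corner with value $1$, so the value at $e$ can be chosen freely. $\square$

**Lemma 4.3.** *Let $\mathcal Y$ be a finite family of full sets. Suppose that every corner $\sigma$ has a ray that has finite intersection with each $Y\in\mathcal Y$ not containing $\sigma$. Then for every $b\in B^+$ there is $p$ such that $0\ne[p]\le b$ and, for every $Y\in\mathcal Y$, $[p\restriction Y]$ is a reduction of $[p]$ to $B(Y)$.*

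*Proof.* Let $j(\sigma)$ be the index of the ray given by the hypothesis. Let $b\in B(F)$ with $F$ finite. Choose $z_0\in b$ that vanishes at all corners outside $F$, and let $G$ be the finite set of corners with $z_0(\sigma)=1$. Take $N_0$ so large that:

1. all points in $F$ have time less than $N_0$;
2. the rays of the corners in $G$ are pairwise disjoint from time $N_0$ on;
3. $\sigma[j(\sigma),t]\notin Y$ whenever $t\ge N_0$, $\sigma\in G$ and $\sigma\notin Y\in\mathcal Y$.

Put $N=3N_0+2$. Define $z_1$ by changing $z_0$ on the points of time at least $N_0$, as follows. Give value $1$ to the points $\sigma[i,t]$ with $\sigma\in G$, $i\ne j(\sigma)$, $t$ even and $N_0\le t<N$. Give value $0$ to all other points of time at least $N_0$.

No step is now taken at an odd time $t\ge N_0$, so $z_1\in K$, and hence $z_1\in b$. By (2), for $\sigma\in G$ and $i\neq j(\sigma)$ the function $z_1$ satisfies
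$$\ell_{\sigma,j(\sigma)}(N)\le N_0<\ell_{\sigma,i}(N). \tag{$**$}$$
Let $p$ be the restriction of $z_1$ to $F\cup\{\sigma[i,t]:\sigma\in G,\ 1\le i\le d,\ t<N\}$. Then $0\ne[p]\le b$.

Fix $Y\in\mathcal Y$ and a nonzero $c\in B(Y)$ below $[p\restriction Y]$, and pick $z\in c$. Let $z'$ agree with $z$ on $Y$, agree with $p$ on $\operatorname{dom}p-Y$, and vanish elsewhere. Then $z'$ extends $p$. It suffices to show that $z'\in K$, for then $z'\in c\cdot[p]$.

Let $\sigma$ be a corner with $z'(\sigma)=1$. If $\sigma\in Y$, then $z'$ agrees with $z$ on its rays, and $(*)$ holds. Otherwise $\sigma\in G-Y$. Before time $N$, $z'$ agrees with $z_1$ on the rays of $\sigma$, so $(*)$ holds for $t<N$. From time $N$ on, runner $j(\sigma)$ takes no step, by (1) and (3). By $(**)$, all other runners remain strictly ahead of that runner. So $(*)$ holds for $t\ge N$ as well. $\square$

**Lemma 4.4.** *$B$ is $n$-semi-Cohen, and has size and uniform density $\kappa$.*

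*Proof.* Clearly $|B|\le\kappa$. Let $b\in B^+$ and let $D\subseteq B^+$ have size less than $\kappa$. There is a full $Y$ of size less than $\kappa$ with $D\cup\{b\}\subseteq B(Y)$. Take a point $e\notin Y$. By Lemma 4.2, $b\cdot x_e$ is nonzero and has no member of $D$ below it. Hence $B$ has uniform density $\kappa$.

Let $M_1,\dots,M_n$ be countable models and let $Y=I\cap\bigcup_l M_l$. Then $Y$ is full, and $B(Y)$ is the algebra generated by the algebras $B\cap M_l$. A model that meets two different rays of $\sigma$ contains all coordinates of $\sigma$, and so contains $\sigma$. Hence if $\sigma\notin Y$, one of its $n+1$ rays is disjoint from $Y$. Lemma 4.3, with $\mathcal Y=\{Y\}$, gives $B(Y)\le_{\rm reg}B$. $\square$

In the next two lemmas, $\lambda_1<\dots<\lambda_d\le\kappa$ are uncountable regular cardinals, and the models $M_1,\dots,M_d$ surround $\sigma$.

**Lemma 4.5.** *Suppose that $\sigma\in\Delta$ and that $B\le_{\rm reg}E$, with $E$ complete. Then $E$ has no interpolating sequence below $x_\sigma$.*

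*Proof.* Write $\ell_i$ for $\ell_{\sigma,i}$, and write $[\ell_i(t)=m]$ for the corresponding clopen subset of $K$. Every point of the $i$-th ray of $\sigma$ belongs to $M_i$. Hence $x_{\sigma[i,t]}$ and $[\ell_i(t)=m]$ belong to $M_i$.

For $v\in E^+$, let $m_i(v,t)$ be the least $m$ with $v\cdot[\ell_i(t)=m]\ne0$. Thus $v\le[\ell_i(t)\ge m_i(v,t)]$, and $m_i(v,t)$ is nondecreasing in $t$.

*Claim.* If $v\in E^+\cap M_i$, then there is a number $m_i(v)$ such that for all sufficiently large $t$,
$$m_i(v,t)=m_i(v)\quad\text{and}\quad v\cdot[\ell_i(t)=m_i(v)]\cdot x_{\sigma[i,t]}\ne0 .$$

To prove the Claim, regard $\overline B$ as a complete subalgebra of $E$, and let $v^*$ be the least element of $\overline B$ above $v$. An element of $B$ meets $v$ if and only if it meets $v^*$. By the countable chain condition, $v^*=\sum W$ for a countable $W\subseteq B$. There is a countable full $Y$ with $W\subseteq B(Y)$, and we may take $W,Y\in M_i$.

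Consider the ordinals below $\lambda_i$ that occur as coordinates of members of $Y$. They have a bound in $M_i\cap\lambda_i=\sigma_i$. Consequently $\sigma[i,t]\notin Y$ for all large $t$.

Fix such a $t$ and let $m=m_i(v,t)$. Choose $c\in W$ with $c\cdot[\ell_i(t)=m]\ne0$. Apply Lemma 4.2 to this element and the full set $Y\cup\{\sigma[i,t']:t'<t\}$. It follows that both
$$[\ell_i(t)=m]\cdot x_{\sigma[i,t]}\quad\text{and}\quad[\ell_i(t)=m]-x_{\sigma[i,t]}$$
meet $c$, and therefore meet $v$. The second element shows that $m_i(v,t+1)=m$. The first gives the remaining assertion of the Claim.

Now suppose that $\langle u_k:k<\omega\rangle$ is an interpolating sequence below $x_\sigma$. Let $v_{k,i}\in M_i$ witness $u_k\lhd_{M_i}u_{k+1}$. Choose $k$ and $i$ so that $m=m_i(v_{k,i})$ is as small as possible. Take an odd $t$ so large that the Claim applies to $v_{k,i}$ and to $v_{k+1,1},\dots,v_{k+1,d}$. Then
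$$w=v_{k,i}\cdot[\ell_i(t)=m]\cdot x_{\sigma[i,t]}$$
is a nonzero element of $E\cap M_i$ below $v_{k,i}$. Hence $w\cdot u_{k+1}\neq0$.

On the other hand, the minimality of $m$ gives
$$u_{k+1}\le x_\sigma\cdot\prod_{j}v_{k+1,j}\le x_\sigma\cdot\prod_j[\ell_j(t)\ge m].$$
So $w\cdot u_{k+1}$ lies below the element of $B$ which says that $z(\sigma)=1$ and that runner $i$ steps from last place at the odd time $t$. By $(*)$ that element is $0$, a contradiction. $\square$

**Lemma 4.6.** *Suppose that $\sigma\notin\Delta$. Suppose also that for every $\tau\in\Delta$, the least $i$ with $\tau_i\ne\sigma_i$ satisfies $\tau_i<\lambda_i$. Then $\overline B$ has an interpolating sequence below every nonzero element.*

*Proof.* We check the hypothesis of Lemma 4.3 for $\mathcal Y=\{I\cap M_l:1\le l\le d\}$. Let $\tau\in\Delta$ and let $i$ be least with $\tau_i\ne\sigma_i$.

Suppose that $M_l$ meets the $i$-th ray of $\tau$ and $\tau\notin M_l$. Then $\tau_j\in M_l$ for all $j\ne i$, and $\tau_i\notin M_l$. We cannot have $l<i$, since then $\tau_l=\sigma_l\notin M_l$. We cannot have $l>i$, since then $\tau_i\in\lambda_i\subseteq M_l$. So $l=i$ and $\sigma_i<\tau_i<\lambda_i$. Only finitely many $\eta_{\tau_i}(t)$ are below $\sigma_i$. Hence $M_i$ contains only finitely many points of this ray.

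Lemma 4.3 now gives a dense set of elements $[p]$ such that, for each $l$, $[p\restriction M_l]$ is a reduction of $[p]$ to $B\cap M_l$. By elementarity, $B\cap M_l$ is dense in $\overline B\cap M_l$. Thus $[p]\lhd_{M_l}[p]$ for all $l$, and the constant sequence with value $[p]$ is interpolating. $\square$

*Proof of Theorem 4.1.* For an uncountable regular $\nu$, let $\Omega_\nu=\{\delta<\nu:\operatorname{cf}\delta=\omega\}$. This set splits into $\nu$ disjoint stationary sets. Take unions of these along a family of $2^\nu$ pairwise incomparable subsets of $\nu$. We obtain a family $\mathcal S_\nu$ of $2^\nu$ stationary subsets of $\Omega_\nu$ such that $S-T$ is stationary for all distinct $S,T\in\mathcal S_\nu$.

If $\kappa$ is regular, put $\rho=1$, $\kappa_0=\kappa$, and $\lambda_i=\omega_i$ for $1\le i<d$. If $\kappa$ is singular, put $\rho=\operatorname{cf}\kappa$. In that case choose uncountable regular cardinals with $\rho\le\lambda_1<\dots<\lambda_{d-1}<\kappa$, and regular cardinals $\kappa_\xi$, $\xi<\rho$, above $\lambda_{d-1}$ and cofinal in $\kappa$.

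In either case, fix disjoint stationary sets $A_\xi\subseteq\Omega_{\lambda_1}$, $\xi<\rho$. For $S=\langle S_\xi:\xi<\rho\rangle\in\prod_\xi\mathcal S_{\kappa_\xi}$ let
$$\Delta(S)=\{\tau:\ \tau_i\in\Omega_{\lambda_i}\text{ for } i<d,\text{ and for some }\xi,\ \tau_1\in A_\xi\text{ and }\tau_d\in S_\xi\}.$$
There are $\prod_\xi2^{\kappa_\xi}=2^\kappa$ such sequences $S$. By Lemma 4.4, each $B_{\Delta(S)}$ is $n$-semi-Cohen, of size and uniform density $\kappa$.

(a) Suppose that $B_{\Delta(S)}\le_{\rm reg}RO(X)$, with $X$ as in the theorem. Put $\lambda_d=\kappa_0$. By Lemma 2.3 there are models surrounding some $\sigma\in\Delta(S)$. Theorem 3.2 gives an interpolating sequence below $x_\sigma$, contrary to Lemma 4.5.

(b) Suppose that $S\ne T$ and $B_{\Delta(S)}\le_{\rm reg}\overline{B_{\Delta(T)}}$. Choose $\xi$ with $S_\xi\neq T_\xi$, and put $\lambda_d=\kappa_\xi$. By Lemma 2.3 there are models surrounding some $\sigma\in\Delta(S)$ with $\sigma_1\in A_\xi$ and $\sigma_d\in S_\xi-T_\xi$. Then $\sigma\notin\Delta(T)$.

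If $\tau\in\Delta(T)$ first differs from $\sigma$ at some $i<d$, then $\tau_i<\lambda_i$. If it first differs at $d$, then $\tau_1\in A_\xi$, and so $\tau_d\in T_\xi\subseteq\lambda_d$. Hence Lemma 4.6 applies to $\Delta(T)$ and gives an interpolating sequence below $x_\sigma$. This contradicts Lemma 4.5 for $\Delta(S)$. $\square$

## 5. Subalgebras of Cohen algebras

**Theorem 5.1.** *Let $n\ge1$ and $\kappa\ge\aleph_{n+1}$. Then $\mathbf C_\kappa$ has an $n$-semi-Cohen complete subalgebra of uniform density $\kappa$ that is not isomorphic to $RO(X)$ for any openly generated compactum $X$. In particular, no dense subalgebra of it has the Freese–Nation property.*

In this section a *corner* is any element of $\omega_1\times\dots\times\omega_{d-1}\times\kappa$, regarded as a function on $\{1,\dots,d\}$. For a $d$-tuple $\sigma$, let $\sigma^i$ be its restriction to $\{1,\dots,d\}-\{i\}$. If $\sigma$ is a corner, we call $\sigma^i$ an *$i$-face*. Two different faces of a corner determine that corner. For $Q\subseteq\kappa$, the corners and faces *of $Q$* are those with all values in $Q$.

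Fix distinct sets $s_\alpha\subseteq\omega$, $\alpha<\omega_1$, each containing $0$. An assignment $w$ of natural numbers to faces *violates* a corner $\sigma$ if
$$w(\sigma^i)\ne0\ \text{ for all } i\ge2,\qquad\text{and}\qquad w(\sigma^1)\notin s_{\sigma_1}.$$
In this case $w$ is nonzero on all $d$ faces of $\sigma$.

We define a forcing $P$. A condition $p$ consists of a finite set $Q_p\subseteq\kappa$, an integer $m_p\ge1$, and functions $w_p^t$, $t<m_p$, from the faces of $Q_p$ to $\omega$. We let $q\le p$ if

1. $Q_q\supseteq Q_p$ and $m_q\ge m_p$;
2. $w_q^t\supseteq w_p^t$ for $t<m_p$;
3. $w_q^t$ violates no corner of $Q_p$, for $m_p\le t<m_q$.

Any condition can be extended to a larger $Q$ and $m$ by filling in zeros. Let $E=B(P)$. For a face $f$ and $t,j<\omega$, let $y(f,t,j)$ be the sum of all $[q]$ with $w_q^t(f)=j$.

Two conditions with the same $m$ that agree on their common faces are compatible. By the $\Delta$-system lemma, $E$ satisfies the countable chain condition.

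The density of $E$ is at most $|P|=\kappa$. Given $p$ and a set $D$ of fewer than $\kappa$ conditions, choose a face $f$ that is not a face of $Q_p$ or of any $Q_q$, $q\in D$. Then $[p]\cdot y(f,0,0)$ is nonzero, and no $[q]$ with $q\in D$ lies below it. So $E$ has uniform density $\kappa$.

For a model $M$, let $p\restriction M$ be the condition obtained from $p$ by replacing $Q_p$ with $Q_p\cap M$ and restricting the functions $w_p^t$. Then $p\restriction M\in M$ and $p\le p\restriction M$.

The theorem follows from the next three lemmas.

**Lemma 5.2.** *Let $M_1,\dots,M_n$ be models and let $A=\langle\bigcup_l(E\cap M_l)\rangle$. For every $p\in P$, the element $\prod_l[p\restriction M_l]$ is a reduction of $[p]$ to $A$. Consequently $E$ is $n$-semi-Cohen.*

*Proof.* Let $a\in A^+$ be below $\prod_l[p\restriction M_l]$. Shrinking $a$, we may assume that $a=\prod_la_l$, where $a_l\in E\cap M_l$ and $a_l\le[p\restriction M_l]$. By Lemma 2.1 there are conditions $q_l\in M_l$, with $q_l\le p\restriction M_l$ and $[q_l]\le a_l$, that have a common extension $q$. We may assume that $Q_q\supseteq Q_p$.

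Let $Y=\bigcup_lM_l$. Define $q'$ with the same $Q$ and $m$ as $q$ by
$$w_{q'}^t(f)=\begin{cases}w_q^t(f)&\text{if } f\in Y,\\ w_p^t(f)&\text{if } f\notin Y,\ f\text{ is a face of }Q_p\text{, and }t<m_p,\\ 0&\text{otherwise.}\end{cases}$$
All faces of $Q_{q_l}$ are in $M_l$, so $q'\le q_l$ for each $l$.

We check that $q'\le p$. Clause (1) is clear, and clause (2) holds because $q\le p\restriction M_l$ for each $l$. Let $\sigma$ be a corner of $Q_p$ and let $m_p\le t<m_q$. If $\sigma\in M_l$ for some $l$, then $w_{q'}^t$ does not violate $\sigma$, because $q'\le p\restriction M_l$. Otherwise each $M_l$ contains at most one of the $n+1$ faces of $\sigma$. Then some face of $\sigma$ is outside $Y$ and has value $0$, so again $\sigma$ is not violated.

Hence $0\ne[q']\le a\cdot[p]$. $\square$

**Lemma 5.3.** *$E$ is isomorphic to a complete subalgebra of $\mathbf C_\kappa$.*

*Proof.* A *pattern* is a function $k$ from $\{\nu^i:\nu\in\omega^d,\ 1\le i\le d\}$ to $\omega$ with only finitely many nonzero values. There are countably many patterns.

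Let $k$ be a pattern, let $Q\subseteq\kappa$ be finite, and let $g:Q\to\omega$. Call a $2$-face $f$ of $Q$ *exceptional* if there is $\nu\in\omega^d$ such that
$$\nu^2=g\circ f,\qquad k(\nu^i)\neq0\ \text{ for all } i\ge2,\qquad k(\nu^1)\notin s_{f(1)} .$$
For a face $f$ of $Q$, put $W_{k,g}(f)=0$ if $f$ is an exceptional $2$-face, and $W_{k,g}(f)=k(g\circ f)$ otherwise. This value depends only on $k$, $f$ and $g\circ f$. We need two facts.

(i) *$W_{k,g}$ violates no corner of $Q$.*

Suppose that it violates $\sigma$. Then $W_{k,g}(\sigma^2)\ne0$, so $\sigma^2$ is not exceptional, and $W_{k,g}(\sigma^i)=k(g\circ\sigma^i)$ for all $i$. But then $\nu=g\circ\sigma$ shows that $\sigma^2$ is exceptional.

(ii) *Every assignment $w$ on the faces of $Q$ that violates no corner of $Q$ is of the form $W_{k,g}$.*

Take $g$ one-to-one. Put $k(g\circ f)=w(f)$ for the faces $f$ of $Q$, and let $k$ vanish elsewhere. Suppose that a $2$-face $f$ is exceptional, with witness $\nu$. Then $k(\nu^1)\neq0$, so $\nu^1=g\circ f'$ for a $1$-face $f'$ of $Q$. Since $g$ is one-to-one, $\sigma=f\cup f'$ is a corner of $Q$, and $\nu=g\circ\sigma$. So $w$ violates $\sigma$, a contradiction. Thus no face is exceptional, and $W_{k,g}=w$.

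Now consider the following $\kappa$ variables, where $t<\omega$, $\alpha<\kappa$, and $f$ is a face. The variables $k_t$ range over patterns. The variables $g_t(\alpha)$, $c_t(f)$ and $h(f)$ range over $\omega$. Let $R$ be the forcing of finite partial assignments of values to these variables. Then $B(R)\cong\mathbf C_\kappa$.

Let $D$ be the set of all $r\in R$ for which there are a finite $Q\subseteq\kappa$ and $m\ge1$ such that:

- $r$ assigns values exactly to $k_t$, $g_t(\alpha)$, $c_t(f)$ and $h(f)$, for $t<m$, $\alpha\in Q$ and faces $f$ of $Q$;
- all the values $h(f)$ are at most $m$.

The set $D$ is dense in $R$, and each $r\in D$ determines its $Q$ and $m$. Let $\pi(r)\in P$ be the condition with these $Q$ and $m$, and with
$$w^t(f)=\begin{cases}c_t(f)&\text{if } t<h(f),\\ W_{k_t,g_t}(f)&\text{if } t\ge h(f).\end{cases}$$

If $r'$ extends $r$, then at all times $t\ge m$ the values of $\pi(r')$ on the faces of $Q$ are given by the second line. So $\pi$ is order preserving, by (i). It is onto, since we may take $h(f)=m$ for all $f$.

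Finally, let $q\le\pi(r)$. We extend $r$ to some $r'\in D$ with parameters $Q_q$ and $m_q$. For each face $f$ of $Q_q$ that is not a face of $Q$, put $h(f)=m_q$ and $c_t(f)=w_q^t(f)$ for $t<m_q$. For $m\le t<m_q$, the function $w_q^t$ violates no corner of $Q$. By (ii), we can choose $k_t$ and $g_t\restriction Q$ so that $W_{k_t,g_t}$ agrees with $w_q^t$ on the faces of $Q$. Give the remaining variables arbitrary values. Then $\pi(r')=q$, and Lemma 2.4 applies. $\square$

**Lemma 5.4.** *$E$ is not isomorphic to $RO(X)$ for any openly generated compactum $X$.*

*Proof.* Suppose that it is, and identify $E$ with $RO(X)$. Apply Lemma 2.3 with $\lambda_i=\omega_i$ to obtain models $M_1,\dots,M_d$ surrounding a corner $\sigma$. The only face of $\sigma$ that belongs to $M_i$ is $\sigma^i$. Write $s=s_{\sigma_1}$. We shall prove that $s\in M_1$. As the sets $s_\alpha$ are distinct, this gives $\sigma_1\in M_1$, a contradiction.

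Choose a condition $q$ such that $\sigma$ is a corner of $Q_q$. Choose $u\in E^+$ with $\operatorname{cl}u\subseteq[q]$, and then $p\le q$ with $[p]\le u$. Put $t=m_p$.

For $j\in s$, let $p_j$ be obtained from $p$ by adding one function $w^t$, where
$$w^t(\sigma^1)=j,\qquad w^t(\sigma^i)=1\ \text{ for } i\ge2,$$
and $w^t$ vanishes on all other faces of $Q_p$. This function does not violate $\sigma$, since $j\in s$. It violates no other corner, since every other corner has a face with value $0$. Hence $p_j\le p$.

For $i\ge2$ we have $\sigma^1\notin M_i$, so the condition $r_i=p_j\restriction M_i$ does not depend on $j$. The product $\prod_{i\ge2}[r_i]$ is nonzero. Each $[r_i]$ is the sum of the regular open sets whose closures it includes. By Lemma 2.1 there are $a_i\in E\cap M_i$ with $\operatorname{cl}a_i\subseteq[r_i]$ such that $a=\prod_{i\ge2}a_i\ne0$. Lemma 5.2, applied to the $n$ models $M_2,\dots,M_d$, yields
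$$a\cdot[p_j]\neq0\qquad\text{for every } j\in s .$$

In particular $u\cdot a\neq0$. Put $u'=[q]\cdot\prod_{i\ge2}[r_i]$. Then $\operatorname{cl}(u\cdot a)\subseteq u'$. By Lemma 3.3, $u'$ has a reduction $v$ to $E\cap M_1$ with $u\cdot a\le v$.

Let $y_j=y(\sigma^1,t,j)$ for $j<\omega$. The sequence $\langle y_j:j<\omega\rangle$ belongs to $M_1$.

If $j\in s$, then $v\cdot y_j\ge u\cdot a\cdot[p_j]=a\cdot[p_j]\ne0$.

If $j\notin s$, then $u'\cdot y_j=0$. Indeed, in a common extension of $q,r_2,\dots,r_d$, the function $w^t$ has value $1$ on each $\sigma^i$ with $i\ge2$. It does not violate $\sigma$, because $t\ge m_q$. So its value on $\sigma^1$ lies in $s$. Since $v\cdot y_j\in M_1$ and $v$ is a reduction of $u'$, it follows that $v\cdot y_j=0$.

Therefore $s=\{j<\omega:v\cdot y_j\ne0\}\in M_1$, as required. $\square$

For the last assertion of Theorem 5.1, suppose that $A$ is a dense subalgebra of $E$ with the Freese–Nation property. Its Stone space $X$ is openly generated [H-S], and $E\cong RO(X)$, contrary to Lemma 5.4. The proof of Theorem 5.1 is complete. $\square$
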